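\documentclass[oneside]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\Uw}[1]{\mathbf{U}_{q,#1}}
\newcommand{\Ule}{\mathbf{U}_q^{-}({\leq}w)}
\newcommand{\Ugt}{\mathbf{U}_q^{-}({>}w)}
\newcommand{\Lle}{L({\leq}w)}
\newcommand{\Lgt}{L({>}w)}
\newcommand{\Ulow}{\mathbf{U}_q^{-}(\mathfrak{g})_{\mathcal{A}}}
\newcommand{\Uup}{\mathbf{U}_q^{-}(\mathfrak{g})_{\mathcal{A}}^{\mathrm{up}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lead}{\operatorname{lt}}

\begin{document}

\title{Quantum unipotent subgroup and leading terms of the comultiplication}
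\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tensor product decomposition of $\Uq^{-}$
attached to a Weyl group element, conjectured by Berenstein and Greenstein
and proved by Kimura and by Tanisaki. The proof is a division algorithm based
on the leading term of the comultiplication, and it treats $\Uq^{-}$ and its
integral forms at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Uq$ be the quantized enveloping algebra of a symmetrizable Kac-Moody Lie
algebra $\mathfrak{g}$. Fix an element $w$ of the Weyl group and a reduced word
$(i_1,\dots,i_\ell)$ of $w$, and let $T_w=T_{i_1}\cdots T_{i_\ell}$ be Lusztig's
automorphism of $\Uq$. To the partition of the positive roots into
$\Delta_+\cap w\Delta_-$ and $\Delta_+\cap w\Delta_+$ correspond the subalgebras
\[
\Ule:=\Uq^{-}\cap T_w\Uq^{\geq0},\qquad \Ugt:=\Uq^{-}\cap T_w\Uq^{-}.
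\]
Berenstein and Greenstein \cite[Conjecture 5.5]{BG} conjectured that $\Uq^{-}$
is their tensor product. Kimura proved this, together with a version for the
dual $\Uup$ of Lusztig's integral form over $\mathcal{A}=\mathbb{Q}[q^{\pm1}]$.
Our aim is a simpler proof of both statements.

\begin{thm}[{\cite[Theorem 1.1]{Kim}}]\label{thm:dec}
\textup{(1)} The multiplication map
\[
m\colon\Ule\otimes\Ugt\to\Uq^{-}
\]
is an isomorphism of $\mathbb{Q}(q)$-vector spaces.

\textup{(2)} It restricts to an isomorphism of free $\mathcal{A}$-modules
\[
\bigl(\Uup\cap T_w\Uq^{\geq0}\bigr)\otimes_{\mathcal{A}}
\bigl(\Uup\cap T_w\Uq^{-}\bigr)\xrightarrow{\sim}\Uup.
\]
\end{thm}

\begin{rem}
(1) Kimura deduces Theorem \ref{thm:dec} from a multiplication formula for the
dual canonical basis. That formula rests on Poincar\'e-Birkhoff-Witt bases,
Saito's crystal reflections and the compatibility of the canonical basis with
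the braid group action. His results on the dual canonical basis are neither
used nor reproved here.

(2) Tanisaki \cite[Proposition 2.10]{Tan1} gave a proof without canonical bases.
He derives coideal properties from the rank one formula \eqref{eq:theta} below.
He then takes the case $w=s_i$ from \cite[Chapter 38]{Lus} and runs a
simultaneous induction for $T_w$ and $T_w^{-1}$, using root vectors and a
description of the co-finite factor as an orthogonal complement for the Drinfeld
pairing. Integral forms are discussed one by one in a subsequent remark. Of these
ingredients we keep only \eqref{eq:theta}. In particular we do not assume the
case $w=s_i$, and we need no integrality property of $T_w$. A bilinear form
enters only through the definition of $\Uup$.
\end{rem}

Let $r\colon\Uq^{-}\to\Uq^{-}\otimes\Uq^{-}$ be the twisted comultiplication.
Define the degree of $y\otimes z$ to be the height of $w^{-1}(\wt y)$, and let
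$\lead_w$ denote the component of highest degree. The main step is the following.

\begin{thm}\label{thm:lead}
\textup{(1)} For $x\in\Uq^{-}$, we have $\lead_w r(x)\in\Ule\otimes\Ugt$.

\textup{(2)} For $t\in\Ule\otimes\Ugt$, we have $\lead_w r(m(t))=\lead_w t$.
\end{thm}

By (2), $m$ is injective. By (1) and (2), replacing $x$ with
$x-m(\lead_w r(x))$ lowers the degree of $r(x)$, which gives the surjectivity.
This step involves no denominators, so it also works in the integral form. The
order of the two factors does not matter either.

\begin{cor}\label{cor:opp}
Both parts of Theorem \ref{thm:dec} hold with the tensor factors exchanged.
\end{cor}

\begin{rem}
Subtracting the product of an extremal component of the comultiplication is a
known device of Harder-Narasimhan type. Baumann \cite[Section 2]{Bau}, who
attributes the method to Schiffmann, uses it to factorize connected graded
bialgebras, and \cite[Proposition 2.9]{Bau} is the analogue of Theorem
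\ref{thm:lead} in that setting. Negu\c{t}'s slope factorizations (see \cite{Neg})
are in the same spirit. In those constructions the factors are \emph{defined} by
slope inequalities. What we add is Proposition \ref{prop:key}: the leading term
of the comultiplication can be read off from the triangular decomposition
transported by $T_w$. This makes the device apply directly to the subalgebras in
Theorem \ref{thm:dec}. No result of \cite{Bau,Neg} is used.
\end{rem}

\section{Review on quantized enveloping algebra and braid group action}

\subsection{Quantized enveloping algebra}

\subsubsection{}
We fix a root datum as in \cite[Section 2.1]{Kim}, with weight lattice $P$, dual
lattice $P^\vee$, linearly independent simple roots $\alpha_i\in P$ and linearly
independent simple coroots $h_i\in P^\vee$ $(i\in I)$. The root lattice
$Q=\bigoplus_i\mathbb{Z}\alpha_i$ carries the symmetric form
$(\alpha_i,\alpha_j)=d_i\langle h_i,\alpha_j\rangle$. We put
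$Q_\pm=\pm\sum_i\mathbb{Z}_{\geq0}\alpha_i$.

The $\mathbb{Q}(q)$-algebra $\Uq$ has the usual generators $e_i,f_i,q^h$
$(i\in I,\ h\in P^\vee)$. We write $q_i=q^{d_i}$, $k_i=q^{d_ih_i}$,
$[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and $f_i^{(n)}=f_i^n/[n]_i!$. For
$\xi=\sum\xi_i\alpha_i\in Q$, let $|\xi|=\sum\xi_i$ and $k_\xi=\prod k_i^{\xi_i}$.
The weight grading $\Uq=\bigoplus_{\xi\in Q}\Uw{\xi}$ is given by
$\wt e_i=\alpha_i$, $\wt f_i=-\alpha_i$, $\wt q^h=0$, and
$k_\xi u=q^{(\xi,\wt u)}uk_\xi$ for homogeneous $u$.

Let $\Uq^{+},\Uq^{0},\Uq^{-}$ be the subalgebras generated by the $e_i$, the
$q^h$ and the $f_i$ respectively, and let $\Uq^{\geq0}=\Uq^{+}\Uq^{0}$ and
$\Uq^{\leq0}=\Uq^{0}\Uq^{-}$. The $q^h$ form a basis of $\Uq^0$, and
multiplication gives the triangular decomposition \cite[3.2]{Lus}
\begin{equation}\label{eq:tri}
\Uq^{+}\otimes\Uq^{0}\otimes\Uq^{-}\xrightarrow{\sim}\Uq.
\end{equation}
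Unadorned tensor products are over $\mathbb{Q}(q)$.

\subsubsection{}
We use Lusztig's comultiplication, the algebra homomorphism
$\Delta\colon\Uq\to\Uq\otimes\Uq$ with
\begin{equation}\label{eq:Delta}
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=1\otimes f_i+f_i\otimes k_i^{-1},\qquad
\Delta(q^h)=q^h\otimes q^h.
\end{equation}
The twisted comultiplication $r$ is the algebra homomorphism with
$r(f_i)=f_i\otimes1+1\otimes f_i$, where $\Uq^{-}\otimes\Uq^{-}$ has the twisted
product
\[
(y_1\otimes z_1)(y_2\otimes z_2)=q^{-(\wt y_2,\wt z_1)}y_1y_2\otimes z_1z_2.
\]
(Our $\Delta$ differs from the one in \cite{Kim}, but $r$ is the same.) Define a
linear automorphism $\kappa$ of $\Uq\otimes\Uq$ by
$\kappa(y\otimes z)=y\otimes k_{\wt y}z$. It turns the twisted product into the
ordinary one, and $\kappa(r(f_i))=\Delta(f_i)$. Hence
\begin{equation}\label{eq:kappa}
\Delta(x)=\kappa(r(x))\qquad(x\in\Uq^{-}).
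\end{equation}

The \emph{$\xi$-component} of an element of $\Uq\otimes\Uq$ is its component in
$\Uw{\xi}\otimes\Uq$. Expanding $r$ on monomials in the $f_i$, we see that for
$x\in\Uw{\xi}^{-}$,
\begin{equation}\label{eq:ends}
\text{the $0$-component of $r(x)$ is $1\otimes x$, and its $\xi$-component is
$x\otimes1$.}
\end{equation}

\subsection{Integral forms}

\begin{defn}
Let $R$ be a ring with $\mathbb{Z}[q^{\pm1}]\subset R\subset\mathbb{Q}(q)$. An
\emph{$R$-form} of $\Uq^{-}$ is an $R$-subalgebra $L$ which is the $R$-span of a
homogeneous $\mathbb{Q}(q)$-basis of $\Uq^{-}$ and satisfies
$r(L)\subset L\otimes_RL$. Here $L\otimes_RL$ is viewed inside
$\Uq^{-}\otimes\Uq^{-}$.
\end{defn}

Thus $\Uq^{-}$ itself is a $\mathbb{Q}(q)$-form. Let $(\cdot,\cdot)$ be
Kashiwara's non-degenerate symmetric bilinear form on $\Uq^{-}$. Distinct weight
spaces are orthogonal, and
\[
(1,1)=1,\qquad(f_i,f_j)=\delta_{ij},\qquad(x,yz)=(r(x),y\otimes z),
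\]
where tensors are paired factor by factor. Let $\Ulow$ be the
$\mathcal{A}$-subalgebra generated by all $f_i^{(n)}$, and let
$\Uup=\{x\in\Uq^{-}\mid(x,\Ulow)\subset\mathcal{A}\}$. The next fact is standard.

\begin{lem}\label{lem:forms}
$M=\Ulow$ and $L=\Uup$ are $\mathcal{A}$-forms of $\Uq^{-}$.
\end{lem}

\begin{proof}
Each weight space of $M$ is finitely generated over the principal ideal domain
$\mathcal{A}$ and spans the corresponding weight space of $\Uq^{-}$. So $M$ is the
$\mathcal{A}$-span of a homogeneous basis. It is an $\mathcal{A}$-form because
$r(f_i^{(n)})=\sum_{s+t=n}q_i^{-st}f_i^{(s)}\otimes f_i^{(t)}$.

Now $L$ is the $\mathcal{A}$-span of the dual basis, and
$L\otimes_{\mathcal{A}}L$ consists of the tensors which pair with
$M\otimes_{\mathcal{A}}M$ into $\mathcal{A}$. We have $1\in L$. For $x,x'\in L$
and $y,y'\in M$, both $(xx',y)=(x\otimes x',r(y))$ and
$(r(x),y\otimes y')=(x,yy')$ lie in $\mathcal{A}$. Hence $xx'\in L$ and
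$r(x)\in L\otimes_{\mathcal{A}}L$.
\end{proof}

\subsection{Braid group action}

As in \cite{Kim}, $T_i$ is the algebra automorphism $T''_{i,1}$ of
\cite[37.1.3]{Lus}. It satisfies $T_i(q^h)=q^{s_ih}$ and
$T_i\Uw{\xi}=\Uw{s_i\xi}$. In particular $T_w\Uq^{\pm}$, $T_w\Uq^{\geq0}$ and
$T_w\Uq^{\leq0}$ are $Q$-graded subalgebras, and the last two contain $\Uq^0$.

Recall that a $\Uq$-module is integrable if it is the direct sum of its weight
spaces and all $e_i,f_i$ act locally nilpotently. We quote two textbook results.

\begin{prop}[{\cite[3.5.4]{Lus}}]\label{prop:faithful}
An element of $\Uq$ which annihilates every integrable module is zero.
\end{prop}

\begin{prop}[{\cite[5.3.4, 37.3.2]{Lus}; see also \cite[Section 3]{Tan2}}]
For $i\in I$, let
\[
\Theta_i=1\otimes1+\sum_{n\geq1}
\frac{q_i^{n(n-1)/2}(q_i-q_i^{-1})^n}{[n]_i!}\,(k_i^{-1}e_i)^n\otimes(f_ik_i)^n.
\]
For $u\in\Uq$, we have
\begin{equation}\label{eq:theta}
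\Delta(T_iu)\cdot\Theta_i=\Theta_i\cdot(T_i\otimes T_i)(\Delta(u))
\end{equation}
as operators on the tensor product of any two integrable modules.
\end{prop}

Formula \eqref{eq:theta} comes from an identity for
$\Uq(\mathfrak{sl}_2)$-modules which goes back to Kirillov-Reshetikhin and
Levendorskii-Soibelman. All we need to know about $\Theta_i$ is that it is
$1\otimes1$ plus terms in $\Uw{n\alpha_i}\otimes\Uq$ with $n\geq1$.

\section{Proof of the decomposition}

\subsection{Leading term of the comultiplication}

\begin{defn}
For $\xi\in Q$, put $|\xi|_w=|w^{-1}\xi|$. We grade $\Uq\otimes\Uq$ by giving
$\Uw{\xi}\otimes\Uq$ the \emph{$w$-degree} $|\xi|_w\in\mathbb{Z}$. For $X\neq0$,
let $\lead_wX$ be the non-zero homogeneous component of $X$ of highest
$w$-degree, and let $\deg_wX$ be this degree. We set $\lead_w0=0$ and
$\deg_w0=-\infty$.
\end{defn}

The $w$-degree is additive for the ordinary and the twisted product, and it is
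preserved by $\kappa$. Applying $T_w$ to \eqref{eq:tri} gives
$\Uq\cong T_w\Uq^{+}\otimes\Uq^{0}\otimes T_w\Uq^{-}$. So there is an injective
linear map
\[
\delta_w\colon\Uq\to T_w\Uq^{\geq0}\otimes T_w\Uq^{\leq0},\qquad
aq^hb\mapsto aq^h\otimes q^hb\quad(a\in T_w\Uq^{+},\ b\in T_w\Uq^{-}).
\]

\begin{prop}\label{prop:key}
For $u\in\Uq$, we have $\lead_w\Delta(u)=\lead_w\delta_w(u)$.
\end{prop}

\begin{proof}
We may assume $u\neq0$, and we use induction on the length of $w$.

Let $w=1$. In the formulas \eqref{eq:Delta} for $\Delta(e_i)$ and $\Delta(f_i)$,
the first summand has higher degree than the second. Hence, for homogeneous
$a\in\Uq^{+}$ and $b\in\Uq^{-}$,
\[
\Delta(aq^hb)=aq^h\otimes q^hb+(\text{terms of degree}<|\wt a|).
\]
Write $u=\sum_{n\leq d}u_n$, where $u_n$ is a sum of products $aq^hb$ with
$|\wt a|=n$, and $u_d\neq0$. Since $\delta_1(u_d)\neq0$, it is the leading term
of both $\Delta(u)$ and $\delta_1(u)$.

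Now let $w\neq1$. Put $i=i_1$, $w'=s_{i_2}\cdots s_{i_\ell}$ and $u'=T_i^{-1}u$,
and consider
\[
X=\Delta(u),\qquad Y=(T_i\otimes T_i)(\Delta(u')).
\]
We claim that $\lead_wX=\lead_wY$. Since $s_iw$ is shorter than $w$, the root
$w^{-1}\alpha_i$ is negative. So every term of $\Theta_i$ except $1\otimes1$ has
negative $w$-degree. Let $d=\max(\deg_wX,\deg_wY)$, and let $X_d,Y_d$ be the
components of degree $d$. By Proposition \ref{prop:faithful}, a suitable direct
sum $V$ of integrable modules is faithful, and then $\Uq\otimes\Uq$ acts
faithfully on $V\otimes V$. Apply $X\Theta_i=\Theta_iY$, which is
\eqref{eq:theta}, to $v\otimes v'$ with $v\in V_\lambda$ and $v'\in V$. The
components in $\bigoplus_{|\xi|_w=d}V_{\lambda+\xi}\otimes V$ give
$X_d(v\otimes v')=Y_d(v\otimes v')$. Hence $X_d=Y_d$, and the claim follows.

The automorphism $T_i\otimes T_i$ carries the $w'$-grading to the $w$-grading,
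because $|s_i\xi|_w=|\xi|_{w'}$. It carries $\delta_{w'}(u')$ to $\delta_w(u)$ by
definition. The claim and the induction hypothesis now give
\[
\lead_w\Delta(u)=(T_i\otimes T_i)(\lead_{w'}\Delta(u'))
=(T_i\otimes T_i)(\lead_{w'}\delta_{w'}(u'))=\lead_w\delta_w(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lead}]
By \eqref{eq:kappa} and Proposition \ref{prop:key}, every $x\in\Uq^{-}$ satisfies
\begin{equation}\label{eq:ltr}
\lead_wr(x)=\kappa^{-1}(\lead_w\delta_w(x))\in T_w\Uq^{\geq0}\otimes T_w\Uq^{\leq0}.
\end{equation}

Let $a\in\Ule$ be non-zero of weight $\xi$. Then
$\delta_w(a)\in\Uw{\xi}\otimes\Uq$. By \eqref{eq:ltr}, $\lead_wr(a)$ is therefore
the $\xi$-component of $r(a)$, and \eqref{eq:ends} gives
\begin{equation}\label{eq:a}
\lead_wr(a)=a\otimes1.
\end{equation}

Let $b\in\Uq^{-}\cap T_w\Uq^{\leq0}$ be non-zero, and write $b=\sum_hq^hb_h$ with
$b_h\in T_w\Uq^{-}$. Then $\delta_w(b)=\sum_hq^h\otimes q^hb_h$ lies in
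$\Uw{0}\otimes\Uq$, where $\kappa$ is the identity. In the same way we obtain
\begin{equation}\label{eq:b}
\sum_hq^h\otimes q^hb_h=\lead_wr(b)=1\otimes b.
\end{equation}
Thus $b=b_0$, which shows that $\Uq^{-}\cap T_w\Uq^{\leq0}=\Ugt$. As
$\lead_wr(x)$ lies in $\Uq^{-}\otimes\Uq^{-}$, assertion (1) follows from
\eqref{eq:ltr}.

For homogeneous $a\in\Ule$ and $b\in\Ugt$, \eqref{eq:a} and \eqref{eq:b} give
\begin{equation}\label{eq:ab}
r(ab)=r(a)r(b)=a\otimes b+(\text{terms of $w$-degree}<|\wt a|_w).
\end{equation}
Assertion (2) follows by linearity of $r\circ m$.
\end{proof}

\subsection{Multiplication between $\Ule$ and $\Ugt$}

For an $R$-form $L$, put $\Lle=L\cap\Ule$ and $\Lgt=L\cap\Ugt$. By Lemma
\ref{lem:forms}, the two parts of Theorem \ref{thm:dec} are the cases
$L=\Uq^{-}$ and $L=\Uup$ of the following statement.

\begin{thm}\label{thm:forms}
Let $L$ be an $R$-form of $\Uq^{-}$, where $R$ is a principal ideal domain
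\textup{(}possibly $\mathbb{Q}(q)$\textup{)}. Then $\Lle$ and $\Lgt$ are free,
and $m\colon\Lle\otimes_R\Lgt\to L$ is bijective.
\end{thm}

\begin{proof}
Each weight space of $L/\Lle$ is finitely generated and torsion-free, hence
free. So $L$ has an $R$-basis containing an $R$-basis of $\Lle$, and the latter
is a $\mathbb{Q}(q)$-basis of $\Ule$. The same holds for $\Lgt$. Expanding in the
tensor product of these two bases of $L$, we get
\begin{equation}\label{eq:cap}
\Lle\otimes_R\Lgt=(L\otimes_RL)\cap\bigl(\Ule\otimes\Ugt\bigr).
\end{equation}
In particular, $m$ is injective by Theorem \ref{thm:lead} (2).

Let $x\in L$ be non-zero. By \eqref{eq:ends}, $\deg_wr(x)$ is a non-negative
integer, and we show by induction on it that $x$ is in the image. Put
$t=\lead_wr(x)$. Since $L$ is graded and $r(x)\in L\otimes_RL$, we have
$t\in L\otimes_RL$. Hence $t\in\Lle\otimes_R\Lgt$ by Theorem \ref{thm:lead} (1)
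and \eqref{eq:cap}. By Theorem \ref{thm:lead} (2), $r(x)$ and $r(m(t))$ have the
same leading term. So $x'=x-m(t)\in L$ satisfies $\deg_wr(x')<\deg_wr(x)$. Either
$x'=0$ or the induction hypothesis applies to $x'$, and in both cases
$x=m(t)+x'$ is in the image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opp}]
By \eqref{eq:a} and \eqref{eq:b}, the element $q^{(\wt a,\wt b)}r(ba)$ also has
the form of the right hand side of \eqref{eq:ab}. So Theorem \ref{thm:lead} (2)
and the proof above remain valid when $m$ is replaced by
$a\otimes b\mapsto q^{(\wt a,\wt b)}ba$. The powers of $q$ are units of $R$.
\end{proof}

\subsection{Application}

The proof of Theorem \ref{thm:dec} is complete. We close with two by-products: a
description of the factors which does not mention $T_w$, and a formula for
$m^{-1}$.

\subsubsection{}
The weights of $\Ule$ lie in $wQ_+$ and those of $\Ugt$ lie in $wQ_-$. Hence, for
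$\eta\neq0$,
\begin{equation}\label{eq:signs}
\Ule_\eta\neq0\ \Rightarrow\ |\eta|_w>0,\qquad
\Ugt_\eta\neq0\ \Rightarrow\ |\eta|_w<0.
\end{equation}

\begin{prop}\label{prop:ineq}
We have
\begin{align*}
\Ule&=\bigl\{x\in\Uq^{-}\bigm|r(x)\in
\textstyle\bigoplus_{|\eta|_w\geq0}\Uq^{-}\otimes\Uw{\eta}^{-}\bigr\},\\
\Ugt&=\bigl\{x\in\Uq^{-}\bigm|r(x)\in
\textstyle\bigoplus_{|\eta|_w\leq0}\Uw{\eta}^{-}\otimes\Uq^{-}\bigr\}.
\end{align*}
\end{prop}

\begin{proof}
All four spaces are graded, so let $x=m(t)$ have weight $\xi$, with
$t=\sum_\eta t_\eta$ and $t_\eta\in\Ule_\eta\otimes\Ugt_{\xi-\eta}$. By Theorem
\ref{thm:lead} (2), the two conditions on $r(x)$ mean $\deg_wt\leq|\xi|_w$ and
$\deg_wt\leq0$ respectively. By \eqref{eq:signs}, the first is equivalent to
$t=t_\xi$, that is $x\in\Ule$, and the second to $t=t_0$, that is $x\in\Ugt$.
\end{proof}

Since $r$ is coassociative, we recover the known coideal properties
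(cf.\ \cite[Lemma 2.8]{Tan1} and \cite[Proposition 2.8]{Bau}):
\begin{equation}\label{eq:coideal}
r(\Ule)\subset\Uq^{-}\otimes\Ule,\qquad r(\Ugt)\subset\Ugt\otimes\Uq^{-}.
\end{equation}

\subsubsection{}
Let $\varepsilon\colon\Uq^{-}\to\mathbb{Q}(q)$ be the projection to weight zero.
By Theorem \ref{thm:dec} (1), we can define projections $\pi_{\leq w},\pi_{>w}$
of $\Uq^{-}$ by $\pi_{\leq w}(ab)=\varepsilon(b)a$ and
$\pi_{>w}(ab)=\varepsilon(a)b$, for $a\in\Ule$ and $b\in\Ugt$. They obey a
recursion of the kind known from the algebraic Birkhoff factorization of Connes
and Kreimer \cite{CK}.

\begin{thm}
\textup{(1)} We have $m^{-1}=(\pi_{\leq w}\otimes\pi_{>w})\circ r$.

\textup{(2)} Let $x\in\Uw{\xi}^{-}$ with $\xi\neq0$. Write
$r(x)=x\otimes1+1\otimes x+\sum_jy_j\otimes z_j$ with $y_j,z_j$ homogeneous of
non-zero weights adding up to $\xi$, and put
$\tilde{x}=x-\sum_j\pi_{\leq w}(y_j)\pi_{>w}(z_j)$. Then
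\[
\bigl(\pi_{\leq w}(x),\pi_{>w}(x)\bigr)=
\begin{cases}(\tilde{x},0)&\text{if }|\xi|_w>0,\\
(0,\tilde{x})&\text{if }|\xi|_w\leq0.\end{cases}
\]

\textup{(3)} For an $R$-form $L$ over an arbitrary $R$, for instance
$\mathbb{Z}[q^{\pm1}]$, the modules $\Lle$ and $\Lgt$ are direct summands of $L$,
and $m\colon\Lle\otimes_R\Lgt\to L$ is bijective.
\end{thm}

\begin{proof}
(1) For $y\in\Uq^{-}$, $a\in\Ule$ and $b\in\Ugt$, we have
$\pi_{\leq w}(yb)=\varepsilon(b)\pi_{\leq w}(y)$ and
$\pi_{>w}(ay)=\varepsilon(a)\pi_{>w}(y)$. Apply $\pi_{\leq w}\otimes\pi_{>w}$ to
$r(ab)=r(a)r(b)$. By \eqref{eq:coideal} and \eqref{eq:ends}, only the term
$(a\otimes1)(1\otimes b)$ contributes, and it gives $a\otimes b$.

(2) By (1), $\pi_{\leq w}(x)+\pi_{>w}(x)=\tilde{x}$. Both summands have weight
$\xi$, so the claim follows from \eqref{eq:signs}.

(3) For $x\in L$ we can choose $y_j,z_j\in L$ in (2). By induction on $-|\xi|$,
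both projections preserve $L$. So $\Lle=\pi_{\leq w}(L)$ and $\Lgt=\pi_{>w}(L)$
are direct summands of $L$, and $\Lle\otimes_R\Lgt$ embeds in $L\otimes_RL$. By
(1), $m^{-1}$ maps $L$ into this submodule.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bau}
P.~Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, arXiv:2401.10340.

\bibitem{BG}
A.~Berenstein and J.~Greenstein, \emph{Double canonical bases},
arXiv:1411.1391 (numbering of the 2014 preprint, as quoted in \cite{Kim}).

\bibitem{CK}
A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the
Riemann--Hilbert problem I}, Comm. Math. Phys. \textbf{210} (2000), 249--273.

\bibitem{Kim}
Y.~Kimura, \emph{Remarks on quantum unipotent subgroups and the dual canonical
basis}, Pacific J. Math. \textbf{286} (2017), no.~1, 125--151; arXiv:1506.07912
(numbering of the arXiv version).

\bibitem{Lus}
G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics,
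vol.~110, Birkh\"auser, 1993.

\bibitem{Neg}
A.~Negu\c{t}, \emph{A new new coproduct on quantum loop algebras},
arXiv:2602.01130.

\bibitem{Tan1}
T.~Tanisaki, \emph{Modules over quantized coordinate algebras and PBW-bases},
arXiv:1409.7973.

\bibitem{Tan2}
T.~Tanisaki, \emph{Invariance of the Drinfeld pairing of a quantum group},
Tokyo J. Math. \textbf{39} (2017), no.~3; arXiv:1503.04573.

\end{thebibliography}

\end{document}
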